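\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\lad}{lad}

\title{The Price of Validity in Language Generation:\\
Breadth, Ladders, and Arbitrary Collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In language generation in the limit, a generator watches an enumeration of an unknown language and must eventually produce only new strings of that language. Kleinberg and Mullainathan asked how much of the language such a generator can cover. The known optimal density bounds concern countable collections of languages. We treat arbitrary collections.

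We define a combinatorial invariant $\rho$, the ladder rate, and prove that the optimal density of a valid generator of unrestricted speed is exactly $1-\rho$. The formula holds for lower asymptotic density and for lower Banach density in every dimension, with or without a filter. With one output per round, the optimal lower asymptotic density lies between $(1-\rho)/2$ and $1-\rho$, so a positive guarantee exists exactly when $\rho<1$. In the same model we characterize the collections for which sparse holes on the line can be avoided, and we express the optimal lower Banach density on the line exactly through finite games.

We deduce a converse to the $1/2$ theorem of Kleinberg and Wei: a Borel collection admits positive lower density under every ordering of the strings if and only if it is countable. We also determine which Borel collections admit positive lower Banach density under every ordering.
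\end{abstract}

\section{Introduction}

Language generation in the limit was introduced by Kleinberg and Mullainathan \cite{KM}, building on the identification model of Gold and Angluin \cite{Gold,Ang}. It describes learning to produce text from positive examples, with no assumption on the architecture of the learner or the distribution of the data.

Let $U$ be a countably infinite set of strings. A \emph{language} is an infinite subset of $U$, and a \emph{collection} $\X$ is any nonempty set of languages. A \emph{run} consists of a target $K\in\X$ and an enumeration $x_1,x_2,\dots$ of $K$, both chosen by an adversary. We write $S_t=\{x_1,\dots,x_t\}$. A string is \emph{unused} if it has been neither revealed nor output so far.

After seeing $x_t$, a deterministic generator of \emph{speed} $C\in\{1,2,\dots,\infty\}$ outputs a nonempty finite set of at most $C$ unused strings. The standard model is $C=1$. Let $O$ be the set of all outputs. The generator is \emph{valid} if $O\setminus K$ is finite on every run, and $\X$ is \emph{generatable} if it has a valid generator. Generatability does not depend on the speed, since one can keep a single output from each round. A string is \emph{lost} if it is revealed while unused, so the lost strings are exactly those of $K\setminus O$. Our results hold whether or not enumerations may repeat strings. As in the work cited below, no computational restriction is imposed.

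\subsection{Central question: how much breadth does validity cost?}

Every countable collection is generatable \cite{KM}, but a valid generator may cover very little of its target. The resulting question, raised in \cite{KM} and studied in several forms \cite{KMV,CP,KW25}, is the following.
\begin{quote}
Given a collection, what fraction of the target can a valid generator be sure to produce?
\end{quote}

Kleinberg and Wei have developed a detailed answer for countable collections. The optimal lower asymptotic density is always $1/2$ \cite{KW26a}; see also \cite{Cai}. Lower Banach density, which tests all long intervals, can be forced to zero, although finite Cantor--Bendixson rank restores $1/2$ \cite{KW26b}. Most recently, they determined the optimal lower Banach density of every countable collection in one dimension, and characterized a filtered version in higher dimensions \cite{KW26c}.

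These arguments work along a list $L_1,L_2,\dots$ of the candidates. A family with even one real parameter generally has no such list. For arbitrary collections, validity alone was characterized only recently, by Li, Han, Jiang and Gao \cite{LHJG}, answering a question of \cite{RLT}. Their condition gives an infinite supply of safe outputs and says nothing about its density. We determine the cost of validity at this level of generality.

There are two reasons why a generator loses strings. It may not know that a string is safe, or the adversary may reach a safe string first. The second reason accounts for the constant $1/2$, and it is present even when the target is known. Unrestricted speed isolates the first reason. We solve that case exactly and then return to finite speed.

\subsection{Windows, witnesses, and ladders}

We handle the different densities together.

\begin{defn}
A \emph{window system} $\W$ is a family of finite sets $R\subseteq U$ with weights $w(R)\ge1$. Put
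\[
\W_n(K)=\{R\in\W:\ |K\cap R|\ge n\,w(R)\},
\qquad
\delta(O,K)=\lim_{n\to\infty}\ \inf_{R\in\W_n(K)}\frac{|O\cap K\cap R|}{|K\cap R|},
\]
where an empty infimum is $1$. For generatable $\X$, the \emph{optimal density} $b_C=b_C(\X,\W)$ is the supremum of the numbers $\alpha$ such that some valid generator of speed $C$ has $\delta(O,K)\ge\alpha$ on every run.
\end{defn}

Weights are $1$ unless specified. The prefixes $[n]=\{1,\dots,n\}$ of $\N$ give lower asymptotic density. Intervals of $\N$, and axis-parallel boxes in $\Z^d$, give lower Banach density. Boxes with $w(R)=h(|R|)$, for a nondecreasing function $h\ge1$, give the filtered density of \cite{KW26b,KW26c}.

The obstruction to breadth is a sequence in which no string is implied by its predecessors.

\begin{defn}
Let $\cH$ be a family of languages. A sequence $y_1,\dots,y_k$ is an \emph{$\cH$-ladder} if for each $i$ some $L\in\cH$ contains $y_1,\dots,y_{i-1}$ and omits $y_i$. For a finite set $A$, let $\lad_\cH(A)$ be the greatest length of an $\cH$-ladder in $A$.
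\end{defn}

A generator is allowed finitely many errors, so it need not respect every candidate from the start. We use the following notions from \cite{LHJG}. A \emph{witness assignment} gives each $L\in\X$ a nonempty finite set $T(L)\subseteq L$. The \emph{active family} at a finite set $S$ is
\[
\X_T(S)=\{L\in\X:\ T(L)\subseteq S\subseteq L\}.
\]
Call $T$ \emph{admissible} if every nonempty active family has infinite intersection. The theorem of \cite{LHJG} says that $\X$ is generatable if and only if it has an admissible assignment.

\begin{defn}\label{def:rho}
The \emph{ladder rate} $\rho=\rho(\X,\W)$ of a generatable collection is the infimum of the numbers $\lambda\ge0$ for which some admissible $T$ has the following property. For every finite $S$ there is a finite set $E(S)$ such that
\begin{equation}\label{eq:rho}
\lad_{\X_T(S)}\bigl((K\cap R)\setminus E(S)\bigr)\le\lambda\,|K\cap R|
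\qquad\text{for all }K\in\X_T(S),\ R\in\W_{|T(K)|}(K).
\end{equation}
\end{defn}

Thus $\rho\in[0,1]$ is the fraction of a large window that a ladder can fill, once the witnesses are chosen as well as possible. Its definition involves no generator and no enumeration.

\section{Main Results Overview: Ladders, Speed, and Countability}

\subsection{The results in brief}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{0.17\linewidth}|p{0.31\linewidth}|p{0.41\linewidth}|}
\hline
Windows & Known, countable collections & Here, arbitrary collections\\
\hline
Prefixes & $b_1=1/2$ \cite{KW26a} & $b_\infty=1-\rho$, and $(1-\rho)/2\le b_1\le1-\rho$\\
\hline
Intervals & Exact $b_1$ \cite{KW26c} & $b_\infty=1-\rho$; a ladder criterion for sparse holes; exact $b_C$ by finite games\\
\hline
Filtered boxes & Exact $b_1$ by finite games, when $h(V)/\log(2+V)$ is nondecreasing \cite{KW26c} & $b_\infty=1-\rho$; exact $b_C$ by finite games, for every unbounded $h$\\
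\hline
Ordinary boxes, $d\ge2$ & $b_1$ can vanish for a single language \cite{KW26b} & $b_\infty=1-\rho$; exact $b_C$ by finite games if $\X$ is countable\\
\hline
\end{tabular}
\end{center}

\subsection{Precise statements}

\subsubsection{First set of results: the exact price of validity}

We need a mild finiteness condition on the windows, called \emph{tameness} (Definition~\ref{def:tame}). Every family of boxes in $\Z^d$ is tame, with any weights. This includes all the window systems above.

\begin{thm}\label{thm:main}
For every generatable collection and every tame window system, $b_\infty=1-\rho$.
\end{thm}

In one dimension the same invariant controls finite speeds.

\begin{thm}\label{thm:speed}
Let $U=\N$, let $\X$ be generatable, and let $C<\infty$.
\begin{enumerate}
\item[(a)] For prefixes, $b_C\ge\frac{C}{C+1}(1-\rho)$.
\item[(b)] For intervals, $b_1\ge\frac12-\rho$ and $b_{2C}\ge\frac{C}{C+1}(1-\rho)$.
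\end{enumerate}
In both cases $b_C\le\min\{\frac{C}{C+1},1-\rho\}$, and so $b_C\to1-\rho$ as $C\to\infty$.
\end{thm}

In particular, in the standard model, a collection admits a positive guarantee on lower asymptotic density if and only if it is generatable and $\rho<1$.

\subsubsection{Second set of results: local breadth at finite speed}

The next theorem says exactly when validity forces sparse holes on the line. The answer does not depend on the speed.

\begin{thm}\label{thm:holes}
For any collection $\X$ on $\N$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some valid generator of speed one has positive lower Banach density on every run.
\item[(b)] Some valid generator, of any speed, has on every run a bound on the number of consecutive strings of $K$ that it loses.
\item[(c)] There is an admissible $T$ with the following property. For every finite $S$ there is a finite set $E(S)$ such that, for each $K\in\X_T(S)$, no $|T(K)|$ consecutive strings of $K$ that avoid $E(S)$ can be arranged into an $\X_T(S)$-ladder.
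\end{enumerate}
Under (c), one generator of speed one has lower Banach density at least $1/(4|T(K)|)$ for every target $K$.
\end{thm}

To obtain exact values at finite speed we use a finite game in which errors are forbidden.

\begin{defn}\label{def:game}
Let $\cH=\X_T(S)$ be nonempty and let $B\subseteq U$ be finite. In the \emph{board game} on $(\cH,B)$, the adversary reveals distinct strings of $B$, all lying in some member of $\cH$. After each reveal the generator claims at most $C$ unused strings of $B$, possibly none. Each claim must belong to every member of $\cH$ that contains the reveals so far.

A strategy is \emph{$\lambda$-good} if at every position, for every $K\in\cH$ containing the reveals, each window $R\subseteq B$ in $\W_{|T(K)|}(K)$ contains at most $\lambda|K\cap R|$ lost strings.
\end{defn}

The game depends only on the finitely many pairs $(K\cap B,|T(K)|)$ with $K\in\cH$.

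\begin{thm}\label{thm:game}
Let $\X$ be generatable, and assume one of the following.
\begin{enumerate}
\item[(L1)] The windows are the intervals of $\N$.
\item[(L2)] The windows are the boxes of $\Z^d$, with $w(R)=h(|R|)$ and $h$ nondecreasing and unbounded.
\item[(L3)] The windows are the boxes of $\Z^d$, with weight $1$, and $\X$ is countable.
\end{enumerate}
Then, for every speed $C$, the number $1-b_C$ is the infimum of the $\lambda\ge0$ for which some admissible $T$ has the following property. Whenever $\X_T(S)\neq\emptyset$, there is a finite set $E(S)$ such that the generator has a $\lambda$-good strategy on $(\X_T(S),B)$ for every finite $B$ disjoint from $E(S)$.
\end{thm}

\subsubsection{Third set of results: a trichotomy over all orderings}

The $1/2$ theorems of \cite{KW26a,KW26b} hold however the strings are ordered. We determine how far such theorems can extend.

Put $\X^{[0]}=\X$. Let $\X^{[r+1]}$ consist of the $K\in\X$ such that for every finite $F\subseteq K$ there is $L\in\X^{[r]}$ with $F\subseteq L\subseteq K$ and $K\setminus L$ infinite. These sets decrease with $r$. The \emph{essential rank} of $K$ is the largest integer $r$ with $K\in\X^{[r]}$, and it is infinite if there is no largest one. This modifies the Cantor--Bendixson rank of \cite{KW25,KW26b} by disregarding finite differences. For example, in the collection of cofinite languages every essential rank is $0$, although no language is isolated.

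Give $2^U$ the product topology. An \emph{ordering} is a bijection $\pi:\N\to U$. The orderings form a Polish space, and \emph{generic} refers to a dense $G_\delta$ set of them.

\begin{thm}\label{thm:tri}
Let $\X\subseteq2^U$ be a Borel, or more generally analytic, collection.
\begin{enumerate}
\item If $\X$ is countable and every essential rank is finite, then under every ordering $b_1=1/2$, both for prefixes and for intervals.
\item If $\X$ is countable and some essential rank is infinite, then $b_1=1/2$ for prefixes under every ordering. Under a generic ordering, every valid generator of any speed has lower Banach density $0$ on some run.
\item If $\X$ is uncountable, then under a generic ordering every valid generator of any speed has lower asymptotic density $0$ on some run.
\end{enumerate}
\end{thm}

Thus countability in \cite{KW26a} is necessary. That theorem fails for every uncountable Borel collection, even with an arbitrary positive constant in place of $1/2$.

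\subsection{Proof ideas}

\paragraph{Locking many languages at once.}
For a single language, a diagonal argument gives a finite history after which the generator can neither err nor leave a window sparse. With finitely many languages one can lock them in turn, but an active family may be uncountable. We build the locking history of $K$ by reading its characteristic sequence once, without revising any choice. The histories of languages that are active together then extend one another. After the longest of them, the adversary can take every string of a ladder.

\paragraph{Many predictors, each with finite output.}
At each time we start a predictor that trusts the current active family. The strings that surprise it form a ladder. Its family may miss the target, so it may produce only finitely many strings in total. Tameness lets us give each predictor a finite workload while still serving every large window.

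\paragraph{One output per round.}
For intervals, the generator must choose between safe strings on the left and on the right, without knowing which is closer in the target. An anchoring rule makes this choice without using distances, and so prevents holes at all scales at once.

\subsection{Proof novelty and relation to earlier work}

Locking sequences are due to Blum and Blum \cite{BB}, and finite witnesses go back to Angluin's tell-tales \cite{Ang}. Active families, admissibility, and the idea of extracting witnesses from a canonical sequence of errors come from \cite{LHJG}. Their normalization replaces the generator by one that makes a fresh simulation for each sample, and it gives no density guarantee. Lemma~\ref{lem:lock} keeps the original generator and locks its validity and its breadth together.

Ladders are finite versions of the sequences that define Wright's elasticity \cite{Wri,MSW}. To our knowledge, their density in windows has not been used before. Layers of a chain of languages, pairing within layers, and a characterization by finite games appear for countable collections in \cite{KW26c}. That paper also treats guarantees that vary with the target, which our exact formulas do not. The division of $\Z^d$ into shells is from \cite{KW26b}. Outputting the least safe string and charging losses to earlier outputs is a standard device \cite{KW25,Cai}.

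\section{Basic definitions and examples}

Enlarging witnesses only shrinks active families. It therefore preserves admissibility and \eqref{eq:rho}, as does enlarging $E(S)$. We use both facts freely.

\subsection{Tame window systems}

\begin{defn}\label{def:tame}
A window system is \emph{tame} if there do not exist a string $p$, a number $m$, distinct strings $q_1,q_2,\dots$, and windows $R_1,R_2,\dots$ such that, for all $i$,
\[
p,q_i\in R_i,\qquad w(R_i)\le m,\qquad |R_i\cap\{q_1,\dots,q_i\}|\le m.
\]
\end{defn}

\begin{lem}\label{lem:tame}
Every family of axis-parallel boxes in $\Z^d$ is tame, with any weights.
\end{lem}

\begin{proof}
As in Dickson's lemma, pass to an infinite subsequence along which each coordinate of $q_i-p$ has constant sign and nondecreasing absolute value. A box that contains $p$ and the $k$th term of this subsequence contains its first $k$ terms. Take $k>m$.
\end{proof}

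Passing to a subsequence also shows that a finite union of tame systems is tame. So Theorem~\ref{thm:main} covers several orderings or embeddings at once. It also covers windows of any shape in $\Z^d$, provided that the weight tends to infinity with the diameter.

\subsection{Computing the ladder rate}

Upper bounds on $\rho$ come from explicit witnesses. For lower bounds, category is useful.

\begin{lem}\label{lem:baire}
Let $\cP\subseteq\X$ be nonempty and closed in $2^U$, and let $T$ be any witness assignment. There are a finite set $S$ and a nonempty basic open subset $\V$ of $\cP$ with the following property. Every $\V$-ladder contained in a member of $\V$ is an $\X_T(S)$-ladder contained in some $K\in\X$ with $T(K)=S$.
\end{lem}

\begin{proof}
The countably many sets $\{L\in\cP:T(L)=S\}$ cover the compact space $\cP$. By the Baire category theorem, one of them is dense in a nonempty basic open set $\V$. Its members are active at $S$. Each requirement in the statement prescribes membership of finitely many strings, so by density it can be met by one of these members.
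\end{proof}

\begin{example}[Every rate occurs]
Let $A\subseteq\N$ be infinite with asymptotic density $a$, let $\X$ consist of all supersets of $A$, and use prefixes. Every assignment is admissible and ladders avoid $A$, so $\rho\le1-a$. Conversely, apply Lemma~\ref{lem:baire} with $\cP=\X$. For a fixed $N$ and all $n$, the set $[n]\setminus(A\cup[N])$ is a ladder inside an active language. Hence $\rho=1-a$.
\end{example}

\begin{example}[Half-planes]
Let $\X$ consist of the sets $H_\theta=\{(x,y)\in\Z^2:y\le\theta x\}$ with $\theta\in[0,1]$. All of them contain a common ray, so every assignment is admissible.

For the squares $[-r,r]^2$, put $(N,\lfloor\theta N\rfloor)$ and $(-N,\lfloor-\theta N\rfloor)$ into $T(H_\theta)$. Slopes that are active together then differ by less than $1/N$. A ladder in $H_\theta$ lies in the wedge $|y-\theta x|\le|x|/N$, which is an $O(1/N+1/r)$ fraction of the target in the square. Thus $\rho=0$.

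For all boxes, $\rho=1$. Indeed, for any $T$, the Baire category theorem in $[0,1]$ gives a set $S$ such that the slopes with $T(H_\theta)=S$ are dense in an interval $(\alpha,\beta)$. Fix such a slope $\theta\in(\alpha,\beta)$. For large $x$, the points $(x,y)$ with $\alpha x<y\le\theta x$ fill a long box inside $H_\theta$, and in increasing order they form a ladder.

With rational slopes only, no language contains another, and Proposition~\ref{prop:rank} gives $\rho=0$ for all boxes. Passing from rational to real slopes therefore changes $b_\infty$ from $1$ to $0$.
\end{example}

\section{The exact price of validity}

\subsection{Ladders force losses}

A \emph{history} is a nonempty finite sequence of distinct strings. Each history counts as an extension of itself. For a generator $G$, let $G(\tau)$ be its output in the last round of $\tau$.

\begin{lem}[Simultaneous locking]\label{lem:lock}
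Let $G$ be a valid generator of any speed, and let $\varphi:\N\to\mathbb R$. Suppose that on every run there is an $n$ such that each $R\in\W_n(K)$ contains at most $\varphi(|K\cap R|)$ lost strings.

Then there is an admissible $T$ such that each $S$ with $\X_T(S)\ne\emptyset$ has a history $\sigma_S$, with entries in $S$, with the following property. If $K\in\X_T(S)$, and $\tau$ is a history extending $\sigma_S$ with entries in $K$, then
\begin{enumerate}
\item[(i)] $G(\tau)\subseteq K$;
\item[(ii)] each $R\in\W_{|T(K)|}(K)$ contains at most $\varphi(|K\cap R|)$ strings lost during $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $U$ with $\N$ in any way, and fix a list of all histories. For $K\in\X$ we build a history $\sigma$ in stages indexed by the elements $N$ of $K$, in increasing order. At the first stage, $\sigma=(\min K)$. At a later stage $N$, look for a history $\tau$ extending $\sigma$, with entries in $K\cap[N-1]$, such that
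\begin{enumerate}
\item[(A)] $G(\tau)$ contains a string of $[N]\setminus K$, or
\item[(B)] some window $R\subseteq[N]$ in $\W_{|\sigma|}(K)$ contains more than $\varphi(|K\cap R|)$ strings lost during $\tau$.
\end{enumerate}
If there is none, leave $\sigma$ unchanged. Otherwise take the first such $\tau$, and replace $\sigma$ by $\tau$ followed by the remaining elements of $K\cap[N]$ in increasing order. The new history contains $N$, so it is strictly longer than $\tau$. Note that the construction through stage $N$ depends only on $K\cap[N]$.

Suppose there were infinitely many replacements. The histories would converge to an enumeration of $K$. If (A) occurred infinitely often, $G$ would err in infinitely many rounds of this run. If (B) occurred infinitely often, then, since $|\sigma|\to\infty$, the hypothesis on $\varphi$ would fail on this run. So there is a final history $\sigma(K)$, created at some stage $N_K$.

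Set $T(K)=K\cap[N_K]$, which is the set of entries of $\sigma(K)$. Every extension of $\sigma(K)$ inside $K$ satisfies (i) and (ii). Indeed, a violation involves only finitely many strings, so it would cause a replacement at a sufficiently late stage.

Now let $K$ and $L$ be active at $S$, with $N_K\le N_L$. Since $T(K)\cup T(L)\subseteq S\subseteq K\cap L$, we have
\[
K\cap[N_K]=S\cap[N_K]=L\cap[N_K].
\]
The constructions for $K$ and $L$ agree through stage $N_K$, so $\sigma(L)$ extends $\sigma(K)$. The histories of the active languages thus form a chain, and their lengths are at most $|S|$. Let $\sigma_S$ be the longest. Then (i) and (ii) hold.

Finally, start from $\sigma_S$ and repeatedly reveal one of the latest outputs of $G$. By (i) and induction, each string revealed in this way lies in every active language. These strings are distinct, so $T$ is admissible.
\end{proof}

\begin{cor}\label{cor:ladder}
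In Lemma~\ref{lem:lock}, let $E(S)$ be the finite set of strings revealed or output during $\sigma_S$. Then
\[
\lad_{\X_T(S)}\bigl((K\cap R)\setminus E(S)\bigr)\le\varphi(|K\cap R|)
\qquad\text{for all }K\in\X_T(S),\ R\in\W_{|T(K)|}(K).
\]
\end{cor}

\begin{proof}
Let $y_1,\dots,y_k$ be a ladder in $(K\cap R)\setminus E(S)$, and reveal it after $\sigma_S$. For each $i$, some active $L$ contains $S$ and $y_1,\dots,y_{i-1}$, and omits $y_i$. By (i), applied to $L$, every output made before $y_i$ is revealed lies in $E(S)\cup L$. So $y_i$ is lost. Now apply (ii) to $K$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:speed}]
Suppose that a valid generator guarantees density $\alpha$, and let $\lambda>1-\alpha$. Lemma~\ref{lem:lock} applies with $\varphi(m)=\lambda m$, and Corollary~\ref{cor:ladder} gives $\rho\le\lambda$. Hence $b_C\le1-\rho$ for every speed and every window system.

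For the familiar bound $C/(C+1)$, fix $K$ and put $S=T(K)$. After $\sigma_S$, reveal unused strings of $K\cap R$ until none remain. Each round uses at most $C+1$ strings, so at least $(|K\cap R|-|E(S)|)/(C+1)$ are lost. Taking long prefixes $R$ in (ii) gives $\lambda\ge1/(C+1)$.
\end{proof}

\subsection{A matching generator}

Let $\W$ be tame, and let an admissible $T$ and a number $\lambda$ satisfy \eqref{eq:rho}. We construct a valid generator of unrestricted speed with density at least $1-\lambda$. This will complete the proof of Theorem~\ref{thm:main}.

\paragraph{Algorithm.}
Fix a listing of $U$ and put $E_0=\emptyset$. In round $s$, set $\cH_s=\X_T(S_s)$. Choose a finite set $E_s$ containing $E_{s-1}$, $S_s$, $E(S_s)$, and the first $s$ strings of $U$. For $t\ge s$ define
\[
Z_s(t)=\bigcap\{L\in\cH_s:\ S_t\subseteq L\},
\]
with $Z_s(t)=\emptyset$ if there is no such $L$. Put $m_s=(s+1)|E_{s+1}|$.

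Predictor $s$ keeps a list $Q_s$, initially empty, and acts in every round $t\ge s+1$. As long as possible, it appends to $Q_s$ the first string $q\in Z_s(t)\setminus Q_s$ for which there is a window $R$ with
\begin{equation}\label{eq:live}
q\in R,\qquad R\cap E_{s+1}\ne\emptyset,\qquad w(R)\le m_s,\qquad |R\cap Q_s|<m_s.
\end{equation}
In round $t$, the generator outputs all unused strings of $Q_1\cup\dots\cup Q_{t-1}$, together with one unused string of $\bigcap\cH_t$. If $\cH_t$ is empty, this last string is an arbitrary unused one.

\paragraph{Validity guarantee.}
Each predictor appends only finitely many strings during the entire run. Otherwise infinitely many of its windows in \eqref{eq:live} would contain the same string $p\in E_{s+1}$, and the corresponding subsequence would contradict tameness. In particular, each round has finite output.

There is an $s_0$ such that $K\in\cH_s$ for all $s\ge s_0$. For these $s$ we have $Q_s\subseteq K$ and $\bigcap\cH_s\subseteq K$. The remaining outputs are finite in number, so the generator is valid.

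\paragraph{Density guarantee.}
Let $R\in\W_n(K)$ and $m=|K\cap R|$. Let $s\ge0$ be the largest integer with
\[
s\,|E_s\cap R|\le m.
\]
It exists because $E_s$ eventually contains $R$. If $n\ge r|E_r|$ then $s\ge r$, so $s\to\infty$ as $n\to\infty$, uniformly in $R$. Assume that $s\ge s_0$.

By maximality, $R$ meets $E_{s+1}$ and $m<m_s$. Also $w(R)\le m$, and $|R\cap Q_s|\le m$ at all times because $Q_s\subseteq K$. Thus $R$ always satisfies the last three conditions of \eqref{eq:live}. It follows that every string of $Z_s(t)\cap R$ is used by the end of round $t$, for each $t\ge s+1$.

Consequently, if $x_t\in R$ is lost in a round $t\ge s+2$, then some $L\in\cH_s$ contains $S_{t-1}$ and omits $x_t$. The strings of $R\setminus E_s$ lost in such rounds form an $\cH_s$-ladder, in order of appearance. By \eqref{eq:rho}, there are at most $\lambda m$ of them. Every other lost string of $R$ lies in $E_s$ or equals $x_{s+1}$. So at most
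\[
\lambda m+\frac ms+1
\]
strings of $R$ are lost. Letting $n\to\infty$ gives $\delta(O,K)\ge1-\lambda$. \qed

\section{Density results at finite speed}

\subsection{Prefixes}

\begin{proof}[Proof of Theorem~\ref{thm:speed}(a)]
Simulate a valid generator of unrestricted speed on the actual inputs. Let $F_t$ be the set of its outputs through round $t$, and let $F=\bigcup_tF_t$. In round $t$, output the $C$ least unused strings of $F_t$, or all of them if there are fewer. There is at least one, since the strings of $F_t\setminus F_{t-1}$ are unused. As $O\subseteq F$, the new generator is valid.

Suppose that $x_t\in F\cap[n]$ is lost in round $t$. Then $x_t\in F_{t-1}$, and it was passed over in round $t-1$. So that round had $C$ outputs in $[n]$. Distinct losses give distinct rounds, and therefore
\[
|O\cap[n]|\ge C\,\bigl(|F\cap K\cap[n]|-|O\cap K\cap[n]|\bigr).
\]
Since $O\setminus K$ is finite, $\delta(O,K)\ge\frac{C}{C+1}\delta(F,K)$. Now apply Theorem~\ref{thm:main}.
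\end{proof}

\subsection{Intervals and boxes: reduction to finite games}

Assume one of (L1)--(L3), with $d=1$ in case (L1). Fix an admissible $T$ and finite sets $E(S)$. For every nonempty $\X_T(S)$ and every finite board $B$ disjoint from $E(S)$, fix a strategy of speed $C$ in the board game.

\begin{lem}[Patching]\label{lem:patch}
There is a valid generator of speed $C$ that plays these strategies on disjoint boards and outputs every claimed string. On each run, for every $\varepsilon>0$ and all large $n$, it has the following property.

Each $R\in\W_n(K)$ contains at most $4d$ disjoint windows that cover all but $\varepsilon|K\cap R|$ strings of $K\cap R$. Each of them lies in a board $B$ whose active family contains $K$, and on which all of $K\cap B$ is eventually revealed.
\end{lem}

\begin{proof}
Let $\cH_t=\X_T(S_t)$, $c_0=0$, and $D_0=\emptyset$. In round $t$, choose an integer $c_t>c_{t-1}$ such that
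\[
D_t=\{x\in U:\|x\|_\infty\le c_t\}
\]
contains $S_t\cup E(S_t)$. We take $c_t$ large enough that, on every run and for all large $t$,
\begin{equation}\label{eq:sep}
\text{if $R\in\W_1(K)$ meets both $D_{t-1}$ and $K\setminus D_t$, then }|K\cap R|\ge t|D_{t-1}|.
\end{equation}
This can be arranged without knowing $K$, as follows.
\begin{itemize}
\item In case (L1), if $\cH_t\ne\emptyset$, make $D_t\setminus D_{t-1}$ contain at least $t|D_{t-1}|$ strings of $\bigcap\cH_t$.
\item In case (L2), make $h(c_t-c_{t-1})\ge t|D_{t-1}|$. A box as in \eqref{eq:sep} has $|R|\ge c_t-c_{t-1}$ and $|K\cap R|\ge h(|R|)$.
\item In case (L3), fix a listing of $\X$. Let $p\in D_{t-1}$, and let $L$ be one of the first $t$ languages. By Lemma~\ref{lem:tame}, only finitely many $q\in L$ share with $p$ a box containing fewer than $t|D_{t-1}|$ strings of $L$. Put all these $q$ into $D_t$.
\end{itemize}

The boards are the shells $B_s=D_{s+1}\setminus D_s$ for $s\ge1$. The board $B_s$ is determined in round $s+1$, before the generator moves, and it avoids $S_s\cup E(S_s)$. On it we play the strategy for $(\cH_s,B_s)$, feeding in the strings of $B_s$ as they are first revealed. We make no claims in $D_1$, or on a board whose reveals lie in no member of $\cH_s$.

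In each round the generator outputs the new claims that it has not output before. If there are none, it outputs an unused string of $\bigcap\cH_t$, or any unused string if $\cH_t=\emptyset$. The board games ignore these extra outputs. For all large $s$ we have $K\in\cH_s$, so claims on $B_s$ lie in $K$. The earlier boards are finite, and hence the generator is valid.

Given $R\in\W_n(K)$, let $s$ be largest with $K\cap R\not\subseteq D_s$. Then $|D_{s+1}|\ge n$, so $s\to\infty$ with $n$. By \eqref{eq:sep}, at most $|K\cap R|/s$ strings of $K\cap R$ lie in $D_{s-1}$. The others lie in $B_{s-1}\cup B_s$. Finally, a box meets a shell in a disjoint union of at most $2d$ boxes: classify the points by the first coordinate that leaves the inner cube, and by its sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Suppose that a valid generator $G$ of speed $C$ guarantees density $\alpha$, and let $\lambda>1-\alpha$. Apply Lemma~\ref{lem:lock} with $\varphi(m)=\lambda m$, and take $E(S)$ as in Corollary~\ref{cor:ladder}. On a board $B$ disjoint from $E(S)$, run $G$ on $\sigma_S$ followed by the reveals, and claim its outputs in $B$. The claims are legal by (i), and the strategy is $\lambda$-good by (ii).

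Conversely, patch $\lambda$-good strategies by Lemma~\ref{lem:patch}. Let $R\in\W_n(K)$, and let $R'\subseteq R$ be one of the windows it provides. If $R'\in\W_{|T(K)|}(K)$, then at most $\lambda|K\cap R'|$ of its strings are lost. Otherwise
\[
|K\cap R'|<|T(K)|\,w(R')\le|T(K)|\,w(R)\le|T(K)|\,|K\cap R|/n.
\]
So the lost fraction of $K\cap R$ is at most $\lambda+\varepsilon+4d|T(K)|/n$. Thus $b_C\ge1-\lambda$.
\end{proof}

\subsection{Strategies on the line}

Consider a board game on $(\cH,B)$ with $B\subseteq\N$, and a target $K\in\cH$. Let $Y_i$ be the set of strings of $B$ that belong to every member of $\cH$ containing the first $i$ reveals. The \emph{layers} are $Y_0$ and the sets $Y_i\setminus Y_{i-1}$ for $i\ge1$.

When a string is revealed, its whole layer is known, and any unused string of that layer may be claimed. Since losses only accumulate, it suffices to study plays in which all of $K\cap B$ is revealed. The layers then partition $K\cap B$.

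\begin{lem}\label{lem:layers}
Strings from distinct layers other than $Y_0$, listed in the order of their layers, form an $\cH$-ladder.
\end{lem}

\begin{proof}
If $y\in Y_i\setminus Y_{i-1}$, then some $L\in\cH$ contains the first $i-1$ reveals and omits $y$. This $L$ contains $Y_{i-1}$, and hence all earlier layers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}(b)]
Let $\lambda>\rho$ and $\varepsilon>0$. Choose an admissible $T$ satisfying \eqref{eq:rho} whose witnesses have size at least $1/\varepsilon$. Let $B$ avoid $E(S)$, let $K\in\X_T(S)$, and let $R\subseteq B$ be an interval with $m=|K\cap R|\ge|T(K)|$. By Lemma~\ref{lem:layers}, the number $k$ of layers meeting $R$ is at most $\lambda m+1\le(\lambda+\varepsilon)m$.

At speed one, pair consecutive strings of each layer, starting from the left. When a string is revealed, claim its partner if the partner is unused. Each pair suffers at most one loss, and each layer has at most two strings of $R$ without a partner in $R$. So at most $m/2+k$ strings of $R$ are lost.

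At speed $2C$, when $x$ is lost, claim the $C$ nearest unused strings of its layer on each side, or as many as exist. If $x\in R$, then either at least $C$ of these claims lie in $R$, or the layer has no unused string left in $R$. The second event happens at most once per layer. So the number $\ell$ of losses in $R$ satisfies $C(\ell-k)\le m-\ell$, that is, $\ell\le(m+Ck)/(C+1)$.

Apply Theorem~\ref{thm:game} to these strategies, and let $\lambda\to\rho$ and $\varepsilon\to0$.
\end{proof}

The pairing bound says nothing when $\rho\ge1/2$. The next lemma needs only that ladders never fill a window completely.

\begin{lem}[Anchoring]\label{lem:anchor}
There is a strategy of speed one on $(\cH,B)$ with the following property, for all $K\in\cH$ and all $n\ge1$ simultaneously. If no $n$ consecutive strings of $K$ lying in $B$ can be arranged into an $\cH$-ladder, then no $4n$ consecutive strings of $K$ lying in $B$ are all lost.
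\end{lem}

\begin{proof}
A \emph{gap} is a maximal set of consecutive elements of $B$ containing no claimed string. Gaps can only split or shrink during the game. We designate some lost strings as \emph{anchors}, and maintain that each gap contains at most one anchor.

The generator moves only when a string $x$ is lost. Let $a$ and $b$ be the predecessor and successor of $x$ in its layer. Call each of them \emph{open} if it exists, is unused, and lies in the gap of $x$. If neither is open, pass. If exactly one is open, claim it. If both are open, let $z$ be the anchor of the gap of $x$, if there is one, and act as follows.
\begin{itemize}
\item If $a<z<x$, claim $b$. If $x<z<b$, claim $a$.
\item If $z>b$, claim $b$ and make $x$ an anchor.
\item If $z<a$, or there is no anchor, claim $a$ and make $x$ an anchor.
\end{itemize}
These cases are exhaustive, since $a$, $x$ and $b$ were all unused before this round. When $x$ becomes an anchor, the claim separates it from any old anchor, so the invariant holds. In every case, if an open neighbor of $x$ is left unclaimed, the closed interval between that neighbor and $x$ contains an anchor.

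Suppose that at the end of the game two lost strings $u<v$ are adjacent in their layer and lie in the same gap. When the first of them was revealed, the other was open and was left unclaimed. So $[u,v]$ contains an anchor.

Now suppose that $4n$ consecutive strings of $K$ in $B$ are all lost. All claims belong to $K$, so these strings lie in one final gap. Split them into two consecutive groups of $2n$. If the strings of a group lay in distinct layers, then its first $n$ or its last $n$ strings would avoid $Y_0$. By Lemma~\ref{lem:layers} they could be arranged into a ladder, contrary to assumption.

Each group therefore has two strings in a common layer. Layers are subsets of $K$, so we may take the two strings adjacent in that layer. Each group then contains an anchor, and the gap contains two anchors. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
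Clearly (a) implies (b). Under (b), Lemma~\ref{lem:lock} applies to intervals with $\varphi(m)=m-1$, and Corollary~\ref{cor:ladder} gives (c).

Under (c), patch the strategies of Lemma~\ref{lem:anchor}. Each window $R'$ provided by Lemma~\ref{lem:patch} then contains at least $\lfloor|K\cap R'|/(4|T(K)|)\rfloor$ outputs in $K$. There are at most four such windows, and they cover all but an $\varepsilon$ fraction of $K\cap R$. Hence $\delta(O,K)\ge1/(4|T(K)|)$, which gives (a).
\end{proof}

\section{Breadth under every ordering}

The three propositions below cover the three cases of Theorem~\ref{thm:tri}, beginning with the negative ones.

\subsection{Uncountable collections: zero asymptotic density}

We use Suslin's perfect set theorem: every uncountable analytic subset of $2^U$ contains a nonempty closed set without isolated points \cite[Theorem 29.1]{Kec}.

\begin{prop}\label{prop:perfect}
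Suppose that $\X$ contains a nonempty set $\cP$ that is closed in $2^U$ and has no isolated points. Under a generic ordering, every valid generator has lower asymptotic density $0$ on some run.
\end{prop}

\begin{proof}
Let $\V$ be a nonempty basic open subset of $\cP$, let $F\subseteq U$ be finite, and let $k\ge1$. We claim that some member of $\V$ contains a $\V$-ladder of length $k$ that avoids $F$.

Choose a nonempty basic open set $\V_0\subseteq\V$ whose members agree on $F$. Given $\V_{i-1}$, take two of its members and a string $y_i$ on which they differ. Put $\V_i=\{L\in\V_{i-1}:y_i\in L\}$. Then $y_1,\dots,y_k$ is a $\V$-ladder avoiding $F$, and every member of $\V_k$ contains it. This proves the claim.

For each $\V$ and each $N_0$, consider the following requirement on an ordering $\pi$: for some $N\ge N_0$ and $k>N^2$, the sequence $\pi(N+1),\dots,\pi(N+k)$ is a $\V$-ladder contained in a member of $\V$. The requirement defines an open set of orderings, which is dense by the claim. There are countably many requirements, so a generic $\pi$ meets them all. Fix such a $\pi$.

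Suppose that a valid generator has positive lower asymptotic density on every run. Then Lemma~\ref{lem:lock} applies to the prefixes of $\pi$, with $\varphi(m)=m-\sqrt m$. For the resulting $T$, take $S$ and $\V$ from Lemma~\ref{lem:baire}, and take $E(S)$ from Corollary~\ref{cor:ladder}. Choose $N$ and $k$ as in the requirement for $\V$, with $N\ge|S|$ and $E(S)\subseteq\pi([N])$.

The ladder $\pi(N+1),\dots,\pi(N+k)$ is an $\X_T(S)$-ladder in some $K$ with $T(K)=S$. For $R=\pi([N+k])$ and $m=|K\cap R|$, we have $|S|\le k\le m\le N+k$. Corollary~\ref{cor:ladder} gives
\[
k\le m-\sqrt m\le N+k-\sqrt k<k,
\]
a contradiction.
\end{proof}

\subsection{Infinite essential rank: sparse holes}

\begin{prop}\label{prop:infinite}
Suppose that $\X$ is countable and some $K\in\X$ has infinite essential rank. Under a generic ordering, every valid generator has lower Banach density $0$ on some run.
\end{prop}

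\begin{proof}
There are countably many finite chains $L_0\supset\dots\supset L_n$ in $\X$ with infinite successive differences. For a generic $\pi$, each such chain has infinitely many $N$ with
\begin{equation}\label{eq:chain}
\pi(N+j)\in L_{n-j}\setminus L_{n-j+1}\qquad(1\le j\le n).
\end{equation}
Indeed, any finite part of an ordering can be extended to produce one more such $N$.

Let $T$ be any witness assignment, and put $n=|T(K)|$ and $L_0=K\in\X^{[n]}$. Successively choose $L_i\in\X^{[n-i]}$ such that $L_{i-1}\setminus L_i$ is infinite and
\[
T(L_0)\cup\dots\cup T(L_{i-1})\subseteq L_i\subseteq L_{i-1}.
\]
All of $L_0,\dots,L_n$ are active at $S=\bigcup_iT(L_i)$. The strings in \eqref{eq:chain} are $n$ consecutive strings of $K$, and they form an $\X_T(S)$-ladder. For large $N$ they avoid any given finite set. So condition (c) of Theorem~\ref{thm:holes} fails, and hence so does (b).
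\end{proof}

\subsection{Finite essential rank: validity costs nothing}

\begin{prop}\label{prop:rank}
If $\X$ is countable and every essential rank is finite, then $\rho(\X,\W)=0$ for every window system $\W$.
\end{prop}

\begin{proof}
Fix $\lambda>0$. List $\X$ without repetition as $L_1,L_2,\dots$, and let $r_i$ be the essential rank of $L_i$. Choose $T(L_i)$, of size at least $\max\{i,r_i/\lambda\}$, to contain
\begin{itemize}
\item a string of $L_i\setminus L_j$ for each $j<i$ with $L_i\not\subseteq L_j$, and
\item a finite set $F\subseteq L_i$ showing that $L_i\notin\X^{[r_i+1]}$.
\end{itemize}
As in \cite{KM,LHJG}, the size condition and the first item make each active family a finite chain under inclusion. So $T$ is admissible. By the second item, if $L\subseteq M$ are active together and $M\setminus L$ is infinite, then $L$ has smaller essential rank than $M$.

Fix $S$, and let $E(S)$ be the union of all finite differences between active languages. Let $K$ be active with essential rank $r$, and let $K=M_0\supsetneq\dots\supsetneq M_p$ be the active languages contained in it. List $K$, followed by those $M_{j+1}$ for which $M_j\setminus M_{j+1}$ is infinite. Ranks strictly decrease along this list, so at most $r$ of the differences are infinite.

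Every string of a ladder in $K\setminus E(S)$ lies in one of these infinite differences. Two strings of the same difference belong to the same active languages, so they cannot occur in one ladder. The ladder therefore has length at most $r\le\lambda|T(K)|$, and \eqref{eq:rho} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
For every countable collection and every ordering, $b_1=1/2$ for prefixes \cite{KW26a}. The rest of case 1 follows from Proposition~\ref{prop:rank} and Theorem~\ref{thm:speed}(b). The rest of case 2 is Proposition~\ref{prop:infinite}. Case 3 follows from the perfect set theorem and Proposition~\ref{prop:perfect}.
\end{proof}

\section{Concluding Remarks}

At unrestricted speed, the fraction of the target that validity costs is the ladder rate, for every generatable collection and every tame geometry. In one dimension, ladders also decide whether a generator with one output per round can avoid mode collapse, both on prefixes and on intervals. Among Borel collections, only countable ones have a density guarantee that survives every ordering.

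Two exact values remain open for uncountable collections at finite speed. For prefixes, we determine $b_C$ only within a factor $(C+1)/C$. For unfiltered boxes in dimension $d\ge2$, we determine $b_\infty$, but our reduction to finite games uses countability. It would also be interesting to extend the target-by-target guarantees of \cite{KW26c} to arbitrary collections. Lemma~\ref{lem:lock} applies one tolerance $\varphi$ to all targets, and this is what makes their histories extend one another.

\end{document}
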